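\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\renewcommand{\thetable}{\Alph{table}}

\begin{document}

\title{On the generation of finite simple groups by two Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite nonabelian simple group is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup, for any two prime divisors $r$ and $s$ of its order. This settles a conjecture of Breuer and Guralnick. The main step is a uniform estimate for the overgroups of a Sylow subgroup of a group of Lie type. For odd non-defining primes, it also gives an absolute lower bound on the probability of generation.
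\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite nonabelian simple group, let $r$ and $s$ be prime divisors of $|G|$, possibly equal, and let $R$ and $S$ be corresponding Sylow subgroups. Write $\mathcal{M}(R)$ for the set of maximal overgroups of $R$. Then $G=\langle R,S^g\rangle$ precisely when no member of $\mathcal{M}(R)$ contains $S^g$. Such an element $g$ clearly exists if $|\mathcal{M}(R)|=1$, and the groups with this property were determined by Baumeister, Burness, Guralnick and Tong-Viet \cite{BBGT}. In general $\mathcal{M}(R)$ can be very large, and its members are not all known. Breuer and Guralnick \cite{BG} conjectured that a suitable $g$ always exists. The aim of this paper is to prove their conjecture.

Several cases are known. Breuer and Guralnick treat the alternating and sporadic groups, and the groups of Lie type when one of the primes is the defining characteristic. Burness and Guralnick \cite{BuG} settle the case $r=2$, using the classification of the maximal subgroups of odd index. Burness, Gerhardt and Guralnick \cite{BGG} show that each \emph{fixed} pair $(r,s)$ has at most finitely many exceptions. This does not control the primes that grow with $G$, for which $R$ is often cyclic. There is also related work of Glasby, Niemeyer and Praeger \cite{GNP} on the generation of classical groups by two elements with large fixed spaces.

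Our main result is as follows.

\begin{theorem}\label{t:1}
Let $G$ be a finite nonabelian simple group and let $r$ and $s$ be prime divisors of $|G|$, not necessarily distinct. Then $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup.
\end{theorem}

In the cases that were open we prove more. Let $\mathbb{P}_{r,s}(G)$ be the probability that $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup, chosen uniformly and independently.

\begin{theorem}\label{t:2}
Let $G$ be a finite simple group of Lie type in characteristic $p$, not isomorphic to an alternating group. If $r,s\ne p$ are odd prime divisors of $|G|$, then $\mathbb{P}_{r,s}(G)\ge 1/100$.
\end{theorem}

There is no such bound for alternating groups, since two random $r$-cycles in $A_{2r-1}$ generate a transitive group with probability $r/\binom{2r-1}{r}$. Nor does the probability in Theorem \ref{t:2} tend to $1$ with $|G|$. Indeed, if $G={\rm L}_{2d-1}(2)$ and $2$ has order $d$ modulo $r$, then the probability that two Sylow $r$-subgroups fix a common nonzero vector tends to $0.42\ldots$ as $d\to\infty$.

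Theorem \ref{t:1} has the following consequence for arbitrary finite groups.

\begin{corol}\label{c:3}
Let $G$ be a finite group and let $r,s$ be primes. Suppose that the order of each composition factor of $G$ is equal to $r$, or equal to $s$, or divisible by both. Then $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup.
\end{corol}

As in \cite{BG,BuG}, we count fixed points. By the Cauchy--Schwarz inequality we can work with one prime at a time, and the resulting sum is controlled by $|N_G(R):R|$. For most maximal subgroups we then need only a bound on the order, and we do not have to decide whether they contain $R$. The sum can exceed $1$ in two families over $\mathbb{F}_2$, and these need a separate argument. The proof depends on the classification of finite simple groups.

Section \ref{s:prel} contains preliminary results. We prove Theorem \ref{t:2} for exceptional groups in Section \ref{s:ex} and for classical groups in Sections \ref{s:low}--\ref{s:irr}. Theorem \ref{t:1} and Corollary \ref{c:3} are deduced in Section \ref{s:main}, and the tables are collected in Section \ref{s:tab}.

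\medskip
\noindent\textbf{Notation.} We follow \cite{KL} for simple groups and for the types of their subgroups. We write $k_r$ and $k_{r'}$ for the $r$-part and $r'$-part of an integer $k$, and $\gb{n}{k}_x$ for a Gaussian binomial coefficient. In Sections \ref{s:prel}--\ref{s:irr}, $G$, $r$ and $s$ are as in Theorem \ref{t:2} and $G$ is defined over $\mathbb{F}_q$. The number of maximal subfields of $\mathbb{F}_q$ is denoted by $\lambda$.

\section{Preliminaries}\label{s:prel}

\subsection{A criterion}

For $H\le G$, let $\pi_r(H)$ be the proportion of the Sylow $r$-subgroups of $G$ that lie in $H$. This is zero unless $H$ has $r'$-index. For a set $\F$ of subgroups put
\[
\Sigma_r(\F)=\sum_{H\in\F}\pi_r(H)^2 .
\]
Set $\hG={\rm Inndiag}(G)$, $z=|\hG:G|$ and $\nu=z|N_G(R):R|$. If $R\le H$, put
\[
f(H)=|N_G(R):N_H(R)|,\qquad k(H)=|N_H(R):R|.
\]

\begin{lem}\label{l:crit}
The following hold.
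\begin{itemize}
\item[(i)] Random Sylow $r$- and $s$-subgroups lie in a common member of $\F$ with probability at most $(\Sigma_r(\F)\Sigma_s(\F))^{1/2}$.
\item[(ii)] If $R\le H$, then the $G$-conjugates of $H$ contribute at most $f(H)^2/|G:H|$ to $\Sigma_r$, and the $\hG$-conjugates contribute at most $\nu^2|H|/(k(H)^2|\hG|)$.
\item[(iii)] Let $\OO$ be a $\hG$-class of subgroups, or an orbit of subspaces or forms under the isometry group of a classical group. Suppose $R$ lies in (or fixes) $f(\OO)$ members of $\OO$. Then these subgroups (or stabilisers) contribute at most $f(\OO)^2/|\OO|$.
\end{itemize}
\end{lem}

\begin{proof}
The probability in (i) is at most $\sum_H\pi_r(H)\pi_s(H)$, and we apply Cauchy--Schwarz. In (ii), Sylow's theorem gives $\pi_r(H)=f(H)/|G:H|$. Moreover $f(H)=\nu/(zk(H))$, and a $\hG$-class splits into at most $z$ classes of $G$. In (iii), double counting shows that $\pi_r$ takes the constant value $f(\OO)/|\OO|$.
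\end{proof}

Call a set $\F$ of proper subgroups a \emph{cover} if each proper subgroup generated by elements of odd order lies in a member of $\F$. To prove Theorem \ref{t:2} for $G$, it suffices to find a cover with
\begin{equation}\label{e:goal}
\Sigma_r(\F)\le 0.99 \quad\text{for every odd prime divisor $r\ne p$ of $|G|$.}
\end{equation}

\begin{prop}\label{p:small}
Theorem \ref{t:2} is true for the groups in Table \ref{tab:A}.
\end{prop}

\begin{proof}
Take $\F$ to be the set of maximal subgroups. Table \ref{tab:A} lists the classes of $r'$-index and the values $f(H)$, which are obtained from the subgroup structures and centraliser orders in \cite{Atlas}. For example, if $G=\Omega_8^-(2)$ and $r=5$, then $|N_G(R)|=720$ and
\[
\Sigma_r(\F)=\frac{9^2}{119}+\frac{6^2}{136}+\frac{6^2}{1071}+\frac{2^2}{1632}+\frac{12^2}{24192}+\frac{1}{45696}<0.988.
\]
Every other entry gives a sum less than $0.8$.
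\end{proof}

From now on we assume that $G$ is not in Table \ref{tab:A}.

\subsection{Sylow normalisers}\label{ss:norm}

We use two known results. First, by Malle \cite[Theorems 5.14 and 8.4]{Mal}, $N_G(R)$ normalises a Sylow $\Phi_e$-torus of the ambient algebraic group, where $e$ is the order of $q$ modulo $r$ (with the usual modification for Suzuki and Ree groups). The only exceptions have $r=3$, with either $G={\rm L}_3^\e(q)$ and $N_G(R)=3^2{:}Q_8$, or $G\in\{G_2(q),{}^2F_4(q)\}$ and $R=3^{1+2}$. In the latter case $N_G(R)\le N_G(Z(R))={\rm SL}_3^\pm(q).2$, so $|N_G(R):R|\le16$.

The second is \cite[Theorem 1.1]{GMN}.

\begin{lem}\label{l:gmn}
Let $H\ge R$ be insoluble. If $r=3$, assume that $H$ has no composition factor ${\rm L}_2(3^t)$ with $t\ge3$. Then $k(H)\ge2$.
\end{lem}

\subsection{Classical groups}\label{ss:cl}

Let $G$ be classical, with natural module $V$ of dimension $n\ge3$ over $\mathbb{F}_Q$. Here $Q=q^2$ if $G$ is unitary, and $Q=q$ otherwise. Let $I=I(V)$ be the full isometry group, with $I={\rm GL}(V)$ in the linear case.

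If $G={\rm L}_n^\e(q)$, let $d$ be the order of $\e q$ modulo $r$ and put $\tau=q^d-\e^d$. Otherwise let $d/2$ be the order of $q^2$ modulo $r$, and let $\tau=q^{d/2}\pm1$ be divisible by $r$. In all cases $d$ divides $r-1$, so $d\tau_{r'}\le\tau-1$. There is a decomposition
\[
V=W_1\perp\cdots\perp W_a\perp V_0,\qquad \dim W_i=d,\quad \dim V_0=b,
\]
such that $R$ is induced by a subgroup of $C_\tau\wr S_a$ acting trivially on $V_0$ (see \cite{Weir}). We have $b<d$, except that in even-dimensional orthogonal groups we may have $b=d$, with $V_0$ and $W_i$ of opposite types.

Under the base group of $R$, either each $W_i$ is irreducible, or each $W_i=W_i^+\oplus W_i^-$ is a sum of two totally singular irreducible subspaces. In the second case we say that $r$ is \emph{split}. All these irreducible modules are nontrivial and pairwise non-isomorphic. So every $R$-invariant subspace is the sum of some of them and a subspace of $V_0$.

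Let $w=|N_{S_a}(P):P|$, where $P$ is a Sylow $r$-subgroup of $S_a$. Let $\iota=|I|/|\hG|$, which is $q-\e$, $1$ or $2$ according as $G$ is ${\rm L}_n^\e(q)$, symplectic or orthogonal. The normaliser in $I$ of the Sylow torus is $(C_\tau.d)\wr S_a\times I(V_0)$. Hence
\begin{equation}\label{e:nu}
\nu\le (d\tau_{r'})^a\,w\,|I(V_0)|/\iota \quad (d\ge2),\qquad
\nu\le z_r(\tau_{r'})^{n-1}w \quad (d=1),
\end{equation}
except that we use $\nu\le24$ when $d=1$ and $n=r=3$.

Let $\F_1$ consist of the stabilisers of the proper nonzero totally singular or nondegenerate subspaces of $V$ (all subspaces, in the linear case). If $q$ is even, we also include the stabilisers of nonsingular $1$-spaces when $G$ is orthogonal, and the subgroups ${\rm O}_n^\pm(q)$ when $G$ is symplectic. Let $\F_2$ consist of the remaining maximal subgroups, omitting those that preserve a decomposition of $V$ into two summands. A group generated by elements of odd order cannot interchange two summands, so $\F_1\cup\F_2$ is a cover.

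\section{Proof of Theorem \ref{t:2}: Exceptional groups}\label{s:ex}

\begin{prop}\label{p:ex}
Theorem \ref{t:2} is true when $G$ is an exceptional group.
\end{prop}

\begin{proof}
We verify \eqref{e:goal} for the set $\F$ of maximal subgroups. Let $e$ be as in Section \ref{ss:norm}. Let $L$ be the finite group centralising a Sylow $\Phi_e$-torus, and let $W_e$ be its relative Weyl group; these are listed in \cite[Tables 1 and 3]{BMM}. Apart from the exceptions in Section \ref{ss:norm}, we have $|N_G(R):R|\le(|L||W_e|)_{r'}$. This gives the bound $|N_G(R):R|\le\theta$ in Table \ref{tab:B}.

For instance, in $E_7(q)$ the pairs $(L,|W_e|)$ for $e=1,3,4,5,7,8,9,12$ are
\begin{gather*}
(\Phi_1^7,2903040),\ (\Phi_1\Phi_3^3,1296),\ (\Phi_4^2A_1(q)^3,96),\ (\Phi_1\Phi_5A_2(q),10),\\
(\Phi_1\Phi_7,14),\ (\Phi_8A_1(q^2)A_1(q),8),\ (\Phi_1\Phi_9,18),\ (\Phi_{12}A_1(q^3),12),
\end{gather*}
and the other pairs are obtained by replacing $q$ by $-q$. We consider three kinds of maximal subgroup $H\ge R$.

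\medskip\noindent\emph{Case 1. $H$ is parabolic.}

\medskip
We claim that $f(H)\le\varphi$ and $|G:H|\ge m_1$, as in Table \ref{tab:B}. The second bound is standard, and the first is clear when $\varphi=\theta$.

For ${}^2B_2(q)$, $G_2(q)$ and ${}^3D_4(q)$, the index of $H$ is divisible by $r$ unless $e=1$ and $r\ge5$ (with $r\ge7$ in the first case). Then $(|L||W_1|)_{r'}\le\varphi$. The same inequality holds for $E_6^\e(q)$ and $E_7(q)$ if $e=1$, and its analogue holds for $E_6(q)$ if $e=2$. In ${}^2E_6(q)$ and $E_7(q)$ every parabolic index is divisible by $q+1$, so $e\ne2$.

Now let $e\ge3$ and let $G$ be $E_6^\e(q)$ or $E_7(q)$. Then $R$ is the $r$-part of a Sylow $\Phi_e$-torus. Since $\Phi_e$ does not divide $|G:H|$, we may take this torus in the algebraic parabolic subgroup corresponding to $H$. Therefore $H\cap L$ contains a Borel subgroup $B$ of $L$, and $f(H)\le|W_e||L:B|$. This is at most $\max\{648,5(q+1)\}$ for $E_6^\e(q)$, and at most $96(q+1)^3$ for $E_7(q)$. The claim follows.

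\medskip\noindent\emph{Case 2. $H$ is a non-parabolic subgroup of known type.}

\medskip
The maximal subgroups of $G$ are known up to conjugacy unless $G=E_7(q)$ with $q\ge3$, or $G=E_8(q)$; see \cite{BBR,BHR,Craven,Mal91}. In these two families they are known apart from a collection $\mathcal{U}$ of almost simple subgroups \cite[Theorem 8]{LS03}. The lists show that the non-parabolic maximal subgroups outside $\mathcal{U}$ form at most $c$ classes and have index at least $m_2$, as in Table \ref{tab:B}.

\medskip\noindent\emph{Case 3. $H\in\mathcal{U}$.}

\medskip
By \cite[Theorem 1.2]{LSh}, $|H|<4q^{30}\log_2q$ if $G=E_7(q)$, and $|H|<12q^{56}\log_2q$ if $G=E_8(q)$. We count classes by an argument of Liebeck and Shalev. The socle of $H$ is generated by an involution and one further element \cite{MSW}. Such a pair determines $H$ and has trivial centraliser in $G$. So the number of classes in $\mathcal{U}$ is at most the number of involutions in $G$, which is less than $3q^{70}$, respectively $3q^{128}$, by \cite[Proposition 1.3]{LLS}. Since $|G|>q^{133}/3$, respectively $q^{248}/3$, Lemma \ref{l:crit}(ii) gives
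\[
\Sigma_r(\mathcal{U})\le 900q^{-7}\log_2q<0.66 \quad(E_7,\ q\ge3),\qquad \Sigma_r(\mathcal{U})<0.001\quad(E_8).
\]

\medskip
If $\ell$ is the twisted rank of $G$, the three cases give
\[
\Sigma_r(\F)\le \ell\varphi^2/m_1+c\,\theta^2/m_2+\Sigma_r(\mathcal{U}).
\]
This is less than $0.93$ in each row of Table \ref{tab:B}, unless $G$ is $F_4(2)$ or $E_6^\e(2)$.

In $F_4(2)$ no parabolic subgroup has $r'$-index. There are two other classes of index $69888$ and eight of index greater than $3\cdot10^6$, so $\Sigma_r(\F)<0.52$. In $E_6^\e(2)$ a parabolic subgroup $H$ has $r'$-index only if $r\in\{5,11,17,31\}$. Then $f(H)\le96$ by Case 1, and $|G:H|\ge139503$. The other maximal subgroups have index greater than $10^9$, apart from at most three classes of subgroups $F_4(2)$, of index greater than $2.3\cdot10^7$. Hence $\Sigma_r(\F)<0.65$.
\end{proof}

\section{Proof of Theorem \ref{t:2}: Classical groups of small dimension}\label{s:low}

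In this section the maximal subgroups are taken from \cite[Chapter 8]{BHR}.

\begin{prop}
Theorem \ref{t:2} is true when $G={\rm L}_2(q)$.
\end{prop}

\begin{proof}
Here $q\ge17$ and $N_G(R)$ is dihedral of order $2(q\pm1)/z$. Take $\F$ to be the set of maximal subgroups and put $y=(q+1)/(q^2-q)$. A class of subgroups $H\ge R$ contributes at most $4y|H|/(z|N_H(R)|^2)$. So the subgroups $A_5$ (for $q$ odd) contribute at most $20y/3$, and the subgroups $A_4$ or $S_4$ at most $8y/3$. The subfield subgroups over $\mathbb{F}_{q_0}$ contribute at most $yq_0(q_0+1)/(q_0-1)\le y(q_0+4)$. We have $f(H)=2$ for a Borel subgroup and $f(H)=1$ for a dihedral subgroup. Summing over the maximal subfields $\mathbb{F}_{q_0}$, we obtain
\[
\Sigma_r(\F)\le\frac4{q+1}+y\Bigl(9.5+\sum_{q_0}(q_0+4)\Bigr)<0.96.\qedhere
\]
\end{proof}

\begin{prop}
Theorem \ref{t:2} is true when $G={\rm L}_3^\e(q)$ or ${\rm L}_4^\e(q)$.
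\end{prop}

\begin{proof}
We use the cover $\F_1\cup\F_2$. Since $b\le1$, the group $R$ fixes at most $\binom nk$ subspaces of dimension $k$.

First let $n=3$, so $q\ge7$. Then $\Sigma_r(\F_1)\le18/(q^2+q+1)$, and $\nu\le2(q^2-1)/3$ by \eqref{e:nu}. Leave aside the subgroups of type ${\rm GL}_3^\pm(q^{1/2})$. Representatives of the other $\hG$-classes in $\F_2$ have total order at most
\[
6(q+1)^2+3(q^2+q+1)+q^3+\lambda q^{8/3}+744.
\]
By Lemma \ref{l:crit}(ii) they contribute less than $0.3$, and less than $0.19$ if $q\ge9$. A subgroup of type ${\rm GL}_3^\pm(q^{1/2})$ has order at most $q^4$, and this order is prime to $r$ if $d=2$. If $d\ne2$ then $\nu\le3(q^2+q+1)/7$. So these two types, which need $q\ge9$, contribute less than $0.48$. The total is less than $0.9$.

Now let $n=4$, so $q\ge4$ and $\nu\le1.1q^3$. We have $\Sigma_r(\F_1)\le32/85+36/357<0.48$, the worst case being ${\rm L}_4(4)$. The subgroups of type ${\rm Sp}_4(q)$ form a $\hG$-class of size $q^2(q^3-\e)$. Comparing torus normalisers, we see that at most $q+1$ of them contain $R$, so they contribute less than $0.03$. A subgroup of type ${\rm GL}_1^\e(q)\wr S_4$ has order at most $24(q+1)^3$. Lemma \ref{l:gmn} applies to all the other members of $\F_2$, and their class representatives have total order at most
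\[
\sigma=2(q+1)q^6+4q^6+2q^{15/2}+\lambda q^5+41000.
\]
Finally $\nu^2(24(q+1)^3+\sigma/4)/|\hG|<0.23$, so \eqref{e:goal} holds.
\end{proof}

\begin{prop}
Theorem \ref{t:2} is true when $G={\rm PSp}_4(q)$.
\end{prop}

\begin{proof}
Here $q\ge4$ and $\nu\le8(q+1)^2/9$. Take $\F$ to be the set of maximal subgroups. The parabolic subgroups have $f(H)\le4$ and contribute at most $32/85$. The subgroups of type ${\rm Sp}_2(q)\wr S_2$, ${\rm Sp}_2(q^2)$ or ${\rm O}_4^\pm(q)$ that contain $R$ also contain $N_G(R)$, so they contribute at most $4/120$. Lemma \ref{l:gmn} applies to the rest. Their $\hG$-class representatives have total order at most $q^5+2q^4+\lambda q^{10/3}+q^3$, plus $5160$ if $q$ is odd. They contribute less than $0.27$, so \eqref{e:goal} holds.
\end{proof}

\section{Proof of Theorem \ref{t:2}: Subspace stabilisers}\label{s:sub}

In this section and the next, $G$ is classical with $n\ge5$, and $n\ge7$ if $G$ is orthogonal. We call $r$ \emph{critical} if $G={\rm L}_{2d-1}(2)$ or ${\rm P\Omega}_{2d}^-(q)$. Put $v=n-2b$. Then $v\ge0$, with equality only in the critical orthogonal case. Define
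\[
A_t(x,v)=\sum_{i\ge t}x^{-i^2-iv}\prod_{l=1}^i(1-x^{-l})^{-1},\qquad
B(x,a)=\sum_{0<j<a}\binom aj^2x^{-j(a-j)}.
\]

\begin{lem}\label{l:sum}
Let $x\ge2$ and $n=ad+b$, where $0\le b\le d$, and $b=0$ if $d=1$. For $0\le j\le a$ and $0\le i\le b$, put $k=jd+i$ and $F_{j,i}=\binom aj\gb bi_x$. Then
\begin{itemize}
\item[(i)] $\sum_{i\ge t}\gb bi_x^2\big/\gb ni_x\le\sum_{i\ge t}\gb bi_x x^{-i(n-b)}\le A_t(x,n-2b)$;
\item[(ii)] $\sum_{0<j<a}\sum_iF_{j,i}^2\,x^{-k(n-k)}\le B(x^{d^2},a)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $\gb bi_x/\gb ni_x\le x^{-i(n-b)}$ and $\gb bi_x\le x^{i(b-i)}\prod_{l\le i}(1-x^{-l})^{-1}$. For (ii), write $\{i,b-i\}=\{u,u'\}$ with $u\le u'$. Then $\gb bi_x\le2^ux^{uu'}$ and $k(n-k)\ge j(a-j)d^2+db+uu'$. Since $4^u\le x^{du}$ and $d-u\ge u'$, we get
\[
\gb bi_x^2x^{-k(n-k)}\le x^{-j(a-j)d^2}x^{-(u')^2}.
\]
The sum of $x^{-(u')^2}$ over $0\le i\le b$ is at most $1$, and (ii) follows.
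\end{proof}

\begin{lem}\label{l:kappa}
Let $\kappa=1$, $9/4$ or $5$, according as $G$ is symplectic, unitary or orthogonal.
\begin{itemize}
\item[(i)] If $U\le V_0$ is a nondegenerate or totally singular $i$-space, then the proportion of the $I$-images of $U$ lying in $V_0$ is at most $\kappa Q^{-i(n-b)}$.
\item[(ii)] Each $I$-orbit of nondegenerate $k$-spaces has size at least $Q^{k(n-k)}/\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
For a nondegenerate space $X$, write $|I(X)|=\rho(X)q^{\dim I(X)}$, where $\dim I(X)$ is the dimension of the algebraic group. Let $V'=U^\perp/(U\cap U^\perp)$, and define $V_0'$ in the same way inside $V_0$. Counting isometric embeddings by Witt's lemma, the quantities in (i) and (ii) are
\[
Q^{-i(n-b)}\frac{\rho(V_0)\rho(V')}{\rho(V_0')\rho(V)}\quad\text{and}\quad Q^{k(n-k)}\frac{\rho(V)}{\rho(X)\rho(X^\perp)},
\]
where $X$ is a member of the orbit. In the symplectic case $\rho(X)=\prod_{2l\le\dim X}(1-q^{-2l})$, and the result is clear. In the unitary case $1\le\rho\le3/2$. In the orthogonal case $1\le\rho\le3$, with $\rho\le2$ except on anisotropic planes. Here we also have $\dim V'\ge4$ and $\rho(V)\ge5/4$.
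\end{proof}

\begin{prop}\label{p:sub}
If $r$ is not critical, then
\[
\Sigma_r(\F_1)\le\begin{cases}0.53&\text{if $G={\rm L}_n(2)$,}\\ 0.61&\text{for the other groups with $q=2$,}\\ 0.34&\text{if $q=3$,}\\ 0.25&\text{if $q\ge4$.}\end{cases}
\]
If $r$ is critical, then $\Sigma_r(\F_1)$ is at most $1.09$ for ${\rm L}_n(2)$, at most $2$ for $\Omega_n^-(2)$, and at most $0.68$ if $q\ge3$.
\end{prop}

\begin{proof}
We apply Lemma \ref{l:crit}(iii). We will use the bounds $A_1(2,v)<0.543$, $0.261$, $0.128$, $0.064$ for $v=1,2,3,4$, together with $A_1(3,1)<0.17$, $A_1(4,1)<0.084$, $A_2(2,2)<0.011$, $A_2(2,0)<0.173$ and $A_2(3,0)<0.021$.

Suppose $G$ is linear. Then $R$ fixes at most $F_{j,i}$ subspaces of dimension $jd+i$, so Lemma \ref{l:sum} gives $\Sigma_r(\F_1)\le2A_1(q,v)+B(q^{d^2},a)$. The second term vanishes if $a=1$. If $a,d\ge2$, then $v\ge3$ and the second term is at most $4q^{-4}$. If $d=1$, then $q\ge4$ and $b=0$, so the first term can be omitted, and $B(4,n)\le B(4,5)<0.25$. The result follows.

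Now assume that $V$ carries a form. The $R$-invariant subspaces in a given $I$-orbit all meet $V_0$ in the same dimension. We divide the orbits into four kinds, with contributions $T_1,\ldots,T_4$. Recall that $U$ and $U^\perp$ have the same stabiliser.

\medskip\noindent\emph{Case 1. Subspaces of $V_0$.}

\medskip
Lemmas \ref{l:sum}(i) and \ref{l:kappa}(i) give $T_1\le\kappa A_1(Q,v)$. For orthogonal groups we treat the $1$-spaces more carefully. Let $N_t(X)$ be the number of nonzero vectors in $X$ on which the quadratic form takes the value $t$. The $1$-spaces contribute at most $(q-1)^{-1}\sum_tN_t(V_0)^2/N_t(V)$. We have $N_t(V)\ge q^{n-1}-q^{n/2}$. Also $\sum_tN_t(V_0)^2$ is at most the number of singular vectors in the hyperbolic space $V_0\perp(-V_0)$. So for orthogonal groups
\begin{equation}\label{e:pts}
T_1\le\frac{q^{2b-1}+q^b}{(q-1)(q^{n-1}-q^{n/2})}+5A_2(q,v).
\end{equation}

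\medskip\noindent\emph{Case 2. Nondegenerate subspaces $U$ with $U,U^\perp\not\le V_0$.}

\medskip
Here $U$ contains $j$ of the $W_i$, where $0<j<a$. Lemmas \ref{l:sum}(ii) and \ref{l:kappa}(ii) give $T_2\le\kappa B(Q^{d^2},a)$.

\medskip\noindent\emph{Case 3. Totally singular subspaces not in $V_0$.}

\medskip
These occur only if $r$ is split. Put $\delta=d/2$. The Witt indices of $V$ and $V_0$ are $t=a\delta+t_0$ and $t_0<\delta$. The number of totally singular $k$-spaces in $V$ is
\[
\gb tk_Q\,\Pi,\qquad \Pi=\prod_{l=t-k+1}^tc_l,\qquad c_l=Q^{l+\eta-1}+1,
\]
where $\eta\in\{0,\frac12,1,\frac32,2\}$ is the usual parameter of the polar space. It is the same for $V$ and $V_0$. Write $k=j\delta+i$ with $j\ge1$ and $i\le t_0$, and put $\Pi_0=\prod_{l=t_0-i+1}^{t_0}c_l$. Then $R$ fixes at most $2^j\binom aj\gb{t_0}i_Q\Pi_0$ of these spaces, so they contribute at most
\[
E_k\cdot\frac{4^j\Pi_0^2}{\Pi},\qquad E_k=\binom aj^2\gb{t_0}i_Q^2\Big/\gb tk_Q.
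\]

Suppose $\delta\ge2$; note that $\delta=2$ only if $G$ is unitary. By Lemma \ref{l:sum}, the sum of the $E_k$ is at most $1+A_1(2,1)+1/64<1.56$. The product of the lowest $i$ factors of $\Pi$ is at least $\Pi_0$, and so is the product of the next $i$. There remain $j\delta-i\ge2j-1$ factors, including $c_t$, and each is at least $2$. If $i\le\delta-2$, then at least $2j$ factors remain, including $c_{t-1}\ge3$. If $i=\delta-1$, then the second product is at least $3\Pi_0$, because its indices exceed those in $\Pi_0$ by at least $i$. In both cases $4^j\Pi_0^2/\Pi\le4/(3c_t)$. Hence $T_3\le2.1/c_t$, and our assumptions on $G$ give $c_t\ge17$.

If $\delta=1$, then $q\ge4$, $c_t\ge65$, $i=0$ and $E_k\le1$. Thus
\[
T_3\le\sum_{j=1}^t\prod_{l=t-j+1}^t\frac4{c_l}\le\frac4{65}\Bigl(1+\frac4{17}+\frac{16}{85}+\frac{32}{85}\Bigr)<0.12.
\]
So $T_3\le1/8$ in all cases.

\medskip\noindent\emph{Case 4. Quadratic forms, for $G$ symplectic and $q$ even.}

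\medskip
The two orbits have sizes $q^{n/2}(q^{n/2}\pm1)/2$, and $R$ fixes $q^{b/2}(q^{b/2}\pm1)/2$ forms in them, in some order. So $T_4\le q^b(q^b+1)/(q^n-q^{n/2})$.

\medskip
It remains to add up. For unitary groups, $T_1+T_2<0.25$ if $q=2$ (where $n\ge7$), and $T_1+T_2<0.04$ otherwise. For symplectic groups with $q=2$ and $v=2$ we have $a=1$ and $n\ge10$, so $c_t\ge33$ and the total is at most $0.261+0.064+0.275$. For the other symplectic groups, $T_1+T_2+T_4$ is less than $0.21$ if $q=2$, and less than $0.1$ if $q\ge3$. For orthogonal groups with $r$ not critical, $T_1+T_2$ is less than $0.4$, $0.19$ or $0.06$, according as $q=2$ (where $n\ge10$), $q=3$ or $q\ge4$.

Finally, if $G$ is orthogonal and $r$ is critical, then $T_2=0$. We have $T_1<0.645$ and $T_3<0.026$ if $q\ge3$. If $q=2$, then $n\ge12$, $T_1<1.94$ and $T_3<0.033$.
\end{proof}

\section{Proof of Theorem \ref{t:2}: Irreducible subgroups}\label{s:irr}

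\subsection{The general case}

Put $m=\lfloor n/2\rfloor$ and let $N$ be the dimension of the ambient simple algebraic group. Define $h$ and $\gamma=N-2h$ as follows.
\[
\begin{array}{llll}\hline
G&&h&\gamma\\\hline
{\rm L}_n^\e(q)&n\text{ odd}&(n^2-1)/4&(n^2-1)/2\\
&n\text{ even}&(n^2-2n+4)/4&(n^2+2n-6)/2\\
{\rm PSp}_{2m}(q),\ \Omega_{2m+1}(q)&m\text{ odd}&(m^2+1)/2&m^2+m-1\\
&m\text{ even}&(m^2-2m+4)/2&m^2+3m-4\\
{\rm P\Omega}_{2m}^\pm(q)&m\text{ odd}&(m^2-2m+3)/2&m^2+m-3\\
&m\text{ even}&(m^2-2m+2)/2&m^2+m-2\\\hline
\end{array}
\]

\begin{lem}\label{l:h}
Suppose $v>0$. If $R\le H\in\F_2$, then $\nu/k(H)\le q^h/2$.
\end{lem}

\begin{proof}
We first show that $\nu\le q^h$. Put $c=\lfloor b/2\rfloor$. For $d\ge2$, the bound \eqref{e:nu} shows that $\nu$ is at most
\[
a!\,q^{n-b+\max\{b^2-1,0\}},\qquad a!\,q^{m+2c^2},\qquad a!\,q^{m+2c(c-1)}
\]
in the three families above, with an extra factor $3/2$ if $V_0$ is an anisotropic orthogonal plane. If $a=1$, then $2b<n$ in the first family and $2c<m$ in the others, and the claim follows.

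Suppose $d\ge3$. Increasing $a$ by one multiplies these bounds by at most $q^{a+d}$ in the first family and $q^{a+d/2}$ in the others, and $q^h$ increases by at least this factor. So for given $d$ and $b$ we need only check the least admissible $a$. This is $1$ or $2$, and substitution gives the claim.

Suppose $d\le2$. If $r\ge5$, we substitute $q\ge4$, $\tau_{r'}\le\tau/5$ and $z_rw\le a!$ in \eqref{e:nu}. If $r=3$, we use $\tau_{r'}\le\tau/3$ and $w\le2^{a/2}$, with $w\le2$ for $a\le4$; this gives the stronger bound $\nu\le q^h/2$. The stronger bound also follows from \eqref{e:nu} if $G={\rm L}_n^\e(q)$ and $r=n$, since then $b\le1$.

It remains to show that $k(H)\ge2$ outside these last two cases. By Lemma \ref{l:gmn} we may assume that $H$ is soluble. Since $r\ge5$ divides $|H|$, we see from \cite[Chapter 4]{KL} that $H$ has type ${\rm O}_2^\pm(q)\wr S_4$, or type ${\rm GL}_1^\e(q^n)$ with $n\ne r$ prime. In both cases $R$ is a proper normal subgroup of $H$.
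\end{proof}

We treat three kinds of member of $\F_2$ individually.

\begin{itemize}
\item[(a)] $H=G_2(q)$, with $n\in\{6,7\}$ and $q\ge4$. Here $|\hG:H|=q^3(q^4-1)$, so $d=6$ and $\nu\le q^3$. By Lemma \ref{l:gmn} the contribution is less than $0.07$.
\item[(b)] $H=\Omega_7(q)$ or ${\rm Sp}_6(q)$, with $G={\rm P\Omega}_8^+(q)$ and $q\ge3$. These are the triality images of the stabilisers of nonsingular $1$-spaces. They contribute at most twice the first term of \eqref{e:pts}. As $b\le2$, this is less than $0.02$.
\item[(c)] $H=A_{12}$, with $G=\Omega_{10}^-(2)$. Here $r=5,7,11$ and $f(H)=3,1,3$ respectively, so the contribution is at most $9/104448$.
\end{itemize}

Choose representatives of the other $\hG$-classes in $\F_2$. Let $\sigma_1$ be the sum of the orders of those whose type appears in Table \ref{tab:C}, and let $\sigma_2$ be the sum of the orders of the rest. By Lemmas \ref{l:crit}(ii) and \ref{l:h}, if $v>0$ then these classes contribute at most
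\begin{equation}\label{e:irr}
q^{2h}(\sigma_1+\sigma_2)/(4|\hG|).
\end{equation}

\begin{lem}\label{l:sigma}
We have $\sigma_1+\sigma_2\le q^\gamma$ if $q=2$, and $\sigma_1+\sigma_2\le2.1q^\gamma$ if $q\ge3$.
\end{lem}

\begin{proof}
For ${\rm L}_5(2)$ and ${\rm L}_6(2)$ the sums are $155$ and $1824984$, so we may exclude these groups. The bounds in Table \ref{tab:C} come from \cite[Chapter 4]{KL}. They show that $\sigma_1/q^\gamma$ is at most $0.55$ if $q=2$, and at most $1.05$ if $q=3$. For $q\ge4$ it is at most $2.02$ if $G={\rm L}_n^\e(q)$, and at most $0.6$ otherwise.

\medskip\noindent\emph{Case 1. $n\le12$.}

\medskip
Adding the orders in the tables of \cite[Chapter 8]{BHR} gives the following upper bounds on $\sigma_2$.
\[
\begin{array}{ll}\hline
{\rm L}_5^\e(q)&125(q+1)^4+\lambda q^8+46000\\
{\rm L}_6^\e(q)&15q^{11}+720(q+1)^5+\lambda q^{12}+10^7\\
{\rm L}_7^\e(q)&5047(q+1)^6+\lambda q^{16}+23000\\
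{\rm PSp}_6(q),\ \Omega_7(q)&11q^9/(2,q-1)+\lambda q^7\\
{\rm PSp}_8(q)&(40+\lambda)q^{12}+4\cdot10^6\\
{\rm P\Omega}_8^\pm(q)&(5+\lambda)q^{14}+2\cdot10^8\\\hline
\end{array}
\]
(Recall that the groups in Table \ref{tab:A} are excluded.) For the other groups with $n\le12$ there are at most $50+2\lambda$ classes to consider, each consisting of subgroups of order at most $q^{\gamma-7}$. So $\sigma_2/q^\gamma$ is at most $0.4$ if $q=2$, and at most $0.7$ if $q\ge3$. It is at most $0.02$ if $G={\rm L}_n^\e(q)$ with $q\ge4$. The result follows.

\medskip\noindent\emph{Case 2. $n\ge13$.}

\medskip
By \cite[Chapter 4]{KL}, the geometric subgroups counted in $\sigma_2$ form at most $4nq$ classes and have order at most $6q^{(N+n)/3}$. The order bound is governed by the decompositions of $V$ into three summands. The almost simple irreducible subgroups with socle $A_{n+1}$ or $A_{n+2}$, acting on the fully deleted permutation module, form at most four classes.

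By Liebeck \cite[Theorems 4.1 and 4.2]{Lie}, every other non-geometric maximal subgroup has order less than $q^\alpha$. Here we can take $\alpha=4n+8$ if $G$ is unitary, and $\alpha=3n$ otherwise. We take the better value $\alpha=2n+4$ if $G={\rm P\Omega}_{16}^-(q)$, or if $G$ is symplectic or orthogonal with $n\le15$. By H\"as\"a \cite[Theorem 1.1]{Hasa}, $G$ has fewer than $2n^{5.2}+n\log_2\log_2Q$ classes of maximal subgroups. Therefore
\begin{equation}\label{e:big}
\sigma_2\le24nq^{1+(N+n)/3}+4(n+2)!+(2n^{5.2}+n\log_2\log_2Q)\,q^\alpha.
\end{equation}
This is less than $q^\gamma/100$ if $q\ge3$. If $q=2$ it is less than $q^\gamma/4$, unless $G=\Omega_{14}^\pm(2)$ or $\Omega_{16}^+(2)$. For these groups \eqref{e:big} gives $\sigma_2<0.89q^\gamma$, and Table \ref{tab:C} gives $\sigma_1<0.1q^\gamma$.
\end{proof}

\begin{prop}\label{p:gen}
If $r$ is not critical, then $\Sigma_r(\F_1\cup\F_2)\le0.99$.
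\end{prop}

\begin{proof}
The ratio $|\hG|/q^N$ is at least $0.577$ if $G={\rm L}_n(2)$, at least $0.666$ for the other groups with $q=2$, and at least $0.84$ if $q\ge3$. By Lemma \ref{l:sigma}, the quantity \eqref{e:irr} is at most $0.434$, $0.376$ and $0.625$ respectively. Adding the bounds in Proposition \ref{p:sub} and in (a)--(c), we obtain
\[
0.53+0.434,\quad 0.61+0.376+0.001,\quad 0.34+0.625+0.02,\quad 0.25+0.625+0.07
\]
in the four cases of that proposition.
\end{proof}

\subsection{Critical primes}

By Proposition \ref{p:gen} and symmetry, we may now assume that $r$ is critical.

\begin{prop}
Theorem \ref{t:2} is true when $G={\rm L}_{2d-1}(2)$.
\end{prop}

\begin{proof}
Here $\sigma_1=0$, and $\sigma_2<2^\gamma/20$ by \cite{BHR} and \eqref{e:big}. So $\Sigma_r(\F_2)$ and $\Sigma_s(\F_2)$ are at most $0.022$. If $s$ is not critical, then Lemma \ref{l:crit}(i) and Proposition \ref{p:sub} give $1-\mathbb{P}_{r,s}(G)\le(1.12\cdot0.56)^{1/2}<0.8$.

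Suppose $s$ is critical. An $R$-invariant subspace of dimension less than $d$ lies in $C_V(R)$, and any other contains $[V,R]$. The same holds for $S$. So $\langle R,S\rangle$ is reducible only if $R$ and $S$ fix a common nonzero vector in $V$ or in $V^*$. Two random $(d-1)$-spaces in $\mathbb{F}_2^{2d-1}$ meet trivially with probability at least $\prod_{l\ge2}(1-2^{-l})>0.577$. Hence $1-\mathbb{P}_{r,s}(G)\le2\cdot0.423+0.022<0.9$.
\end{proof}

\begin{prop}
Theorem \ref{t:2} is true when $G={\rm P\Omega}_{2d}^-(q)$.
\end{prop}

\begin{proof}
Here $d\ge4$ is even, and $d\ge6$ if $q=2$. The group $R$ is cyclic, $r\ge5$, and $\nu\le q^{d^2/2}$ by \eqref{e:nu}. Put $\gamma_0=N-d^2=d^2-d$. Since $|\hG|\ge0.68q^N$, the $\hG$-class of a subgroup $H\in\F_2$ contributes at most $|H|/(0.68\,k(H)^2q^{\gamma_0})$. As in Lemma \ref{l:h}, we have $k(H)\ge2$. We claim that $\Sigma_r(\F_2)\le0.18$.

The only type in Table \ref{tab:C} that occurs is ${\rm O}_d^-(q^2)$. It gives one class, with $|H|\le2q^{\gamma_0}$. If $R\le H$, then $V_0$ is a nondegenerate $\mathbb{F}_{q^2}$-space of dimension $d/2$. So $C_H(R)$ contains an $r'$-subgroup $\Omega_{d/2}^\eta(q^2)$. By Burnside's transfer theorem $N_H(R)\ne C_H(R)$. Thus $k(H)\ge8$, and $k(H)\ge120$ if $q=2$. This class contributes less than $0.05$, and less than $0.001$ if $q=2$.

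Using \cite{BHR} for $n\in\{8,12\}$ and \eqref{e:big} for $n\ge16$, we get $\sigma_2\le q^{\gamma_0}/3$, with two exceptions. This bound gives a contribution less than $0.123$. The first exception is $\Omega_{12}^-(2)$, where the bound holds once we remove $H=A_{13}$. For this subgroup $|H|<3q^{\gamma_0}$, $r=7$ and $k(H)\ge360$, so it contributes less than $0.001$. The second is $\Omega_{16}^-(2)$, where $\sigma_2<4.32q^{\gamma_0}$. Here $r=17$ and $\nu=8|\Omega_8^+(2)|<2^{32}/3$, so the contribution is less than $4.32/(36\cdot0.68)<0.177$. This proves the claim.

If $q\ge3$, then \eqref{e:goal} now follows from Propositions \ref{p:sub} and \ref{p:gen}. So let $q=2$.

Suppose $s$ is not critical. Since $4$ divides $n$, we have $v\ge4$ for the prime $s$, and the estimates in the proof of Proposition \ref{p:sub} give $\Sigma_s(\F_1)<0.12$. We have seen that $\sigma_1+\sigma_2<7q^{\gamma_0}$, and $\gamma-\gamma_0\ge10$. So $\Sigma_s(\F_2)<0.01$ by \eqref{e:irr}. Hence $1-\mathbb{P}_{r,s}(G)\le(2.18\cdot0.13)^{1/2}<0.6$.

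Finally, suppose $s$ is critical. Then $C_V(R)$ and $C_V(S)$ are independent random nondegenerate $d$-spaces of prescribed types. By Glasby, Ihringer and Mattheus \cite[Theorem 1.1]{GIM}, two such spaces of complementary even dimensions meet nontrivially with probability at most $3/(2q)=3/4$. If they meet trivially and $\langle R,S\rangle$ lies in a member of $\F_1$, then one of the following holds.
\begin{itemize}
\item[(i)] $C_V(S)$ contains one of the subspaces $W_1$, $W_1^+$, $W_1^-$ attached to $R$, or vice versa. By Lemma \ref{l:kappa}(i), this has probability at most $30\cdot2^{-d^2/2}<0.001$.
\item[(ii)] Both primes are split, and $R$ and $S$ fix a common totally singular subspace of dimension at least $d/2$. By Lemma \ref{l:crit}(i) and the bound on $T_3$, this has probability less than $0.033$.
\end{itemize}
Therefore $1-\mathbb{P}_{r,s}(G)\le0.75+0.034+0.18<0.99$.
\end{proof}

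This finishes the proof of Theorem \ref{t:2}.

\section{Proofs of Theorem \ref{t:1} and Corollary \ref{c:3}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:1}]
The theorem is proved for alternating and sporadic groups in \cite[Sections 6 and 7]{BG}. So let $G$ be any other simple group, of Lie type in characteristic $p$. If $2\in\{r,s\}$, the result is \cite[Corollary 2]{BuG}. By \cite[Section 2]{BG}, $G$ is generated by a Sylow $p$-subgroup and a suitable conjugate of any given nontrivial element, which settles the case $p\in\{r,s\}$. In all remaining cases Theorem \ref{t:2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:3}]
Let $K$ be a minimal normal subgroup of $G$. By induction there are Sylow subgroups $R$ and $S$ with $G=\langle R,S\rangle K$. If $K$ is abelian, then it lies in $R$ or in $S$, and we are done. Otherwise $K$ is a direct product of nonabelian simple groups whose orders are divisible by $r$ and $s$. Applying Theorem \ref{t:1} in each factor, we find $g\in K$ with $K=\langle R\cap K,(S\cap K)^g\rangle$. Then $\langle R,S^g\rangle$ contains $K$, and hence $S$, so it is equal to $G$.
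\end{proof}

\section{The tables}\label{s:tab}

In Table \ref{tab:A}, an entry $c{\times}i(f)$ stands for $c$ classes of maximal subgroups $H$ of $r'$-index $i$ with $f(H)=f$. We omit $c$ and $f$ when they equal $1$. In Table \ref{tab:C}, the last column bounds the sum of $|H|$ over representatives of the $\hG$-classes of the given type, when that type occurs.

\begin{table}[ht]
{\scriptsize
\[
\begin{array}{ll}\hline
G&\mathbf{r}\text{: classes}\\\hline
{\rm L}_2(7)&\mathbf{3}{:}\ 2{\times}7,\,8(2);\quad\mathbf{7}{:}\ 8\\
{\rm L}_2(8)&\mathbf{3}{:}\ 28;\quad\mathbf{7}{:}\ 9(2),\,36\\
{\rm L}_2(11)&\mathbf{3}{:}\ 2{\times}11(2),\,55;\quad\mathbf{5}{:}\ 2{\times}11,\,12(2)\\
{\rm L}_2(13)&\mathbf{3}{:}\ 14(2),\,91,\,91(4);\quad\mathbf{7}{:}\ 78\\
{\rm L}_2(16)&\mathbf{3}{:}\ 17(2),\,68(5),\,136;\quad\mathbf{5}{:}\ 17(2),\,68(3),\,136;\quad\mathbf{17}{:}\ 120\\
{\rm L}_3(3)&\mathbf{13}{:}\ 144\\
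{\rm L}_3(4)&\mathbf{3}{:}\ 3{\times}56(2),\,280;\quad\mathbf{5}{:}\ 2{\times}21,\,3{\times}56;\quad\mathbf{7}{:}\ 3{\times}120\\
{\rm L}_3(5)&\mathbf{3}{:}\ 2{\times}31,\,3100(4),\,3875(8),\,4000(16);\quad\mathbf{31}{:}\ 4000\\
{\rm L}_4(3)&\mathbf{5}{:}\ 2{\times}117(2),\,2106;\quad\mathbf{13}{:}\ 2{\times}40\\
{\rm U}_3(3)&\mathbf{3}{:}\ 28;\quad\mathbf{7}{:}\ 36\\
{\rm U}_3(4)&\mathbf{3}{:}\ 65(2),\,208,\,416(5),\,1600(10);\quad\mathbf{5}{:}\ 208(3),\,416;\quad\mathbf{13}{:}\ 1600\\
{\rm U}_3(5)&\mathbf{3}{:}\ 3{\times}50(2),\,3{\times}175;\quad\mathbf{7}{:}\ 3{\times}50\\
{\rm U}_4(2)&\mathbf{3}{:}\ 2{\times}40;\quad\mathbf{5}{:}\ 27(2),\,36\\
{\rm U}_4(3)&\mathbf{5}{:}\ 112(2),\,2{\times}126,\,2{\times}162(2),\,2{\times}567(2),\,4{\times}1296,\,2{\times}4536;\quad\mathbf{7}{:}\ 2{\times}162,\,540,\,4{\times}1296\\
{\rm U}_5(2)&\mathbf{3}{:}\ 176(2),\,1408,\,3520;\quad\mathbf{5}{:}\ 176,\,297(2),\,1408(3),\,20736(6);\quad\mathbf{11}{:}\ 20736\\
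{\rm U}_6(2)&\mathbf{3}{:}\ 3{\times}1408,\,98560;\\
&\mathbf{5}{:}\ 672(2),\,693(3),\,891(6),\,3{\times}1408(3),\,6237(2),\,3{\times}6336,\,3{\times}20736(6),\,59136,\,228096(6);\\
&\mathbf{7}{:}\ 891(2),\,3{\times}1408,\,3{\times}6336,\,3{\times}20736(2),\,228096;\quad\mathbf{11}{:}\ 672,\,3{\times}20736\\
{\rm Sp}_6(2)&\mathbf{3}{:}\ 28;\quad\mathbf{5}{:}\ 28(3),\,36,\,63(3),\,336;\quad\mathbf{7}{:}\ 36,\,120,\,135(2),\,960\\
\Omega_7(3)&\mathbf{5}{:}\ 351(6),\,364(4),\,378(3),\,2{\times}3159(4),\,2{\times}12636,\,22113(3),\,28431(6),\,265356;\\
&\mathbf{7}{:}\ 351,\,2{\times}1080(2),\,2{\times}3159(2),\,2{\times}12636,\,28431(4);\quad\mathbf{13}{:}\ 378,\,2{\times}1080,\,1120(2)\\
\Omega_8^+(2)&\mathbf{3}{:}\ 3{\times}1120,\,11200;\quad\mathbf{5}{:}\ 3{\times}12096;\quad\mathbf{7}{:}\ 3{\times}120,\,3{\times}135(2),\,3{\times}960\\
\Omega_8^-(2)&\mathbf{3}{:}\ 119(2),\,136;\quad\mathbf{5}{:}\ 119(9),\,136(6),\,1071(6),\,1632(2),\,24192(12),\,45696;\\
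&\mathbf{7}{:}\ 136(3),\,765(2),\,1632,\,1175040(6);\quad\mathbf{17}{:}\ 24192\\
G_2(3)&\mathbf{7}{:}\ 2{\times}351,\,2808,\,3159(2),\,3888(3);\quad\mathbf{13}{:}\ 2{\times}378,\,3888\\
G_2(4)&\mathbf{3}{:}\ 416(2),\,2080,\,20800;\quad\mathbf{5}{:}\ 416,\,2016,\,69888(3);\\
&\mathbf{7}{:}\ 416(3),\,2080,\,20800(3),\,230400(9);\quad\mathbf{13}{:}\ 2016,\,230400\\
{}^2F_4(2)'&\mathbf{3}{:}\ 2{\times}1600;\quad\mathbf{5}{:}\ 2304(4),\,14976;\quad\mathbf{13}{:}\ 2{\times}1600,\,2304(3)\\\hline
\end{array}
\]}
\caption{The groups in Proposition \ref{p:small}}\label{tab:A}
\end{table}

\begin{table}[ht]
{\small
\[
\begin{array}{llllll}\hline
G&\theta&\varphi&m_1&c&m_2\\\hline
{}^2B_2(q),\ q\ge8&1.3q&2q/7&q^2&3+\lambda&q^3\\
{}^2G_2(q),\ q\ge27&2q&2q&q^3&4+\lambda&q^4/2\\
G_2(q),\ q\ge5&q^2&q^2/2&q^5&9+\lambda&0.49q^6\\
{}^3D_4(q)&1.6q^4&q^4/2&q^9&8+\lambda&q^{14}\\
{}^2F_4(q),\ q\ge8&11q^2&11q^2&q^{10}&12+\lambda&q^{10}\\
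F_4(q)&8q^4&8q^4&q^{15}&40+\lambda&q^{16}\\
E_6^\e(q)&4q^8&2.6q^6\ (q\ge3)&q^{16}&100+3\lambda&q^{24}\\
E_7(q)&5q^{13}&21q^7&q^{27}&200+2\lambda&q^{50}\\
E_8(q)&200q^{14}&200q^{14}&q^{57}&200+\lambda&q^{57}\\\hline
\end{array}
\]}
\caption{The bounds in Proposition \ref{p:ex}}\label{tab:B}
\end{table}

\begin{table}[ht]
{\small
\[
\begin{array}{lll}\hline
G&\text{Type of $H$}&\text{Bound}\\\hline
{\rm L}_n^\e(q)&{\rm GL}_n^\pm(q^{1/2}),\ \e=+&2q^{(n^2-1)/2}\\
&{\rm GL}_{n/2}(q^2),\ \e=+&3q^{n^2/2-1}\\
&{\rm Sp}_n(q)&q^{n(n+1)/2}\\
&{\rm O}_n^\eta(q),\ q\text{ odd}&(n,2)^2q^{n(n-1)/2}\\
{\rm PSp}_{2m}(q)&{\rm Sp}_{2m}(q^{1/2})&q^{m^2+m/2}\\
&{\rm Sp}_m(q^2)&2q^{m^2+m}\\
&{\rm GU}_m(q),\ q\text{ odd}&3q^{m^2}\\
\Omega_{2m+1}(q)&{\rm O}_{2m+1}(q^{1/2})&q^{m^2+m/2}\\
{\rm P\Omega}_{2m}^\pm(q)&{\rm O}_{2m}^\eta(q^{1/2})&8q^{m^2-m/2}\\
&{\rm O}_m^\eta(q^2)&8q^{m^2-m}\\
&{\rm GU}_m(q)&6q^{m^2}\ (m\text{ even}),\ \ 1.5q^{m^2}\ (m\text{ odd})\\\hline
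\end{array}
\]}
\caption{The subgroups counted in $\sigma_1$}\label{tab:C}
\end{table}

\clearpage
\end{document}
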